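\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\BNC}{BNC}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\omu}{\overline{\mu}}
\newcommand{\qqand}{\qquad\text{and}\qquad}

\title{A Scalar Proof that Bi-R-Diagonal Pairs Maximize Bi-Free Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, a short proof is given of the inequality of Katsimpas and Skoufranis between the non-microstate bi-free entropy of a pair of operators and that of the associated self-adjoint $2\times2$ matrices, together with its case of equality. The Fisher information is written as a supremum over polynomials, and the two suprema are compared on alternating words. Only scalar-valued moments and cumulants are used.
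\end{abstract}

\maketitle

\section{Introduction}

Voiculescu defined non-microstate free entropy in \cite{V1998} by integrating the free Fisher information along a free Brownian motion. Nica, Shlyakhtenko, and Speicher showed in \cite{NSS1999} that, in a tracial setting and for a given distribution of $a^*a$, this entropy is largest when $a$ is R-diagonal. Their method compares $a$ with the self-adjoint matrix whose off-diagonal entries are $a$ and $a^*$.

Bi-free probability, introduced in \cite{V2014}, treats left and right operators together. Its non-microstate entropy is due to Charlesworth and Skoufranis \cite{CS2020}, and bi-R-diagonal pairs were defined in \cite{S2016} and studied in \cite{K2019}. Katsimpas and Skoufranis extended the result of \cite{NSS1999} to this setting as follows.

\begin{theorem*}[{\cite[Theorem 10.3]{KS2021}}]\label{thm:main}
Let $x,y$ be elements of a C$^*$-non-commutative probability space $(\A,\varphi)$. Assume that $x^*x$ is distributed as $xx^*$ and that $y^*y$ is distributed as $yy^*$. Equip $\A\otimes M_2(\bC)\otimes M_2(\bC)^{\mathrm{op}}$ with the state $\tau_2(T\otimes b_1\otimes b_2)=\varphi(T)\tr_2(b_1b_2)$, and put
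\[
X=x\otimes E_{1,2}\otimes I_2+x^*\otimes E_{2,1}\otimes I_2,\qquad
Y=y\otimes I_2\otimes E_{1,2}+y^*\otimes I_2\otimes E_{2,1}.
\]
Then
\[
\chi^*(\{x,x^*\}\sqcup\{y,y^*\})\leq 2\chi^*(X\sqcup Y).
\]
The two sides are equal if $(x,y)$ is bi-R-diagonal and alternating adjoint flipping.
\end{theorem*}

The proof in \cite{KS2021}, the only one known to us, passes through Fisher informations relative to a completely positive map on $M_2(\bC)$ and on its diagonal. It rests on a theory of $L_2$-valued operator-valued bi-free cumulants and on a description of bi-R-diagonality by bi-freeness with amalgamation. Further cumulant computations are then needed to control the Brownian perturbation.

The purpose of this paper is to prove Theorem \ref{thm:main} without any operator-valued theory. A moment of $(X,Y)$ is either zero or the average of two alternating moments of $(x,y)$. We observe that this averaging commutes with contracting two letters of a word (Lemma \ref{lem:contract}). Both the conjugate variable relations and the generator of the Brownian perturbation are sums of contractions, so this one observation yields the inequality. Equality follows from a parity argument showing that, for a bi-R-diagonal pair, alternating words suffice to compute the Fisher information. Beyond definitions, we use only the scalar moment-cumulant formula, the vanishing of mixed bi-free cumulants, and the Riesz representation theorem.

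Several ideas are borrowed. The reduction to Fisher information and the role of alternating words come from \cite{NSS1999,KS2021}. Equation \eqref{eq:heat} is the bi-free form of the usual moment equation for free Brownian motion (compare \cite{BS1998}). The polynomials in Lemma \ref{lem:restrict} are a bi-free version of the free Appell polynomials of \cite{A2004}, and the identities \eqref{eq:appell} are forms of the cumulant description of conjugate variables and of the formula for cumulants of products in \cite{CS2020}. The parity argument is in the style of \cite[Lecture 15]{NS2006}. What we need of these is proved below.

The paper is organized as follows. Section \ref{sec:prelim} expresses the definitions in terms of contractions. Section \ref{sec:fisher} compares the two Fisher informations, and Section \ref{sec:entropy} integrates the comparison to obtain Theorem \ref{thm:main}.

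\section{Preliminaries}\label{sec:prelim}

\subsection*{Words, Cumulants, and Contractions}

We use two alphabets of formal letters: $\{x,x^*,y,y^*\}$, and $\{X,Y\}$ with $X^*=X$ and $Y^*=Y$. The letters $x,x^*,X$ are \emph{left} and the others are \emph{right}. A \emph{law} is the positive functional $\mu$ on non-commutative polynomials obtained by evaluating the letters in a C$^*$-non-commutative probability space. It need not be tracial or faithful, and left and right operators need not commute.

A word is \emph{even} or \emph{odd} according to its length, and \emph{one-sided} if its letters are all left or all right. We write $w|_S$ for the subword of $w$ on a set $S$ of positions. The \emph{$\chi$-order} lists the left positions of a word in increasing order and then the right positions in decreasing order. Thus, in a product $wv$, the positions of $v$ form a $\chi$-interval, preceded by the left positions of $w$ and followed by the right positions of $w$.

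Let $\BNC(w)$ be the set of partitions of the positions of $w$ that are non-crossing for the $\chi$-order. The \emph{bi-free cumulants} $\kappa$ of $\mu$ are determined by
\begin{equation}\label{eq:mc}
\mu(w)=\sum_{\pi\in\BNC(w)}\kappa_\pi(w),\qquad \kappa_\pi(w)=\prod_{B\in\pi}\kappa(w|_B).
\end{equation}
They are multilinear in the operators, and mixed cumulants of bi-free families vanish \cite[Theorem 4.3.1]{CNS2015}.

Let $w=z_1\cdots z_n$ and $i<j$. Write $I$ for the set of positions strictly between $i$ and $j$ in the $\chi$-order, and $O$ for the complement of $I\cup\{i,j\}$. The \emph{contraction} of $w$ at $i,j$ is
\[
\mu_{i,j}(w)=\begin{cases}\mu(w|_I)\,\mu(w|_O)&\text{if }z_j=z_i^*,\\0&\text{otherwise.}\end{cases}
\]
If $z_j=z_i^*$, then $w|_I$ is one-sided. Moreover, an element of $\BNC(w)$ having $\{i,j\}$ as a block amounts to an element of $\BNC(w|_I)$ and an element of $\BNC(w|_O)$. Hence
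\begin{equation}\label{eq:pair}
\mu_{i,j}(w)=\sum_{\substack{\pi\in\BNC(w)\\ \{i,j\}\in\pi}}\ \prod_{B\in\pi\setminus\{\{i,j\}\}}\kappa(w|_B)\qquad\text{when }z_j=z_i^*.
\end{equation}

\subsection*{Bi-Free Fisher Information and Entropy}

The definitions below are those of \cite{CS2020} and of \cite[Definitions 5.1, 7.1, and 10.1]{KS2021} over the scalars. For a letter $z$, define a linear functional $D_z$ on words $w$ of length $n\geq0$ by
\[
D_z(w)=\sum_{i=1}^n\mu_{i,n+1}(wz^*).
\]
Thus one sums over the occurrences of $z$ in $w$, and multiplies the moment of the later letters on the same side by the moment of the remaining letters. Let $L_2(\mu)$ be the GNS space of $\mu$. The \emph{conjugate variable} of $z$, if it exists, is the vector $\xi_z\in L_2(\mu)$ with $\langle\xi_z,p\rangle=D_z(p^*)$ for all polynomials $p$. The \emph{bi-free Fisher information} $\Phi^*(\mu)$ is the sum of $\|\xi_z\|^2$ over all letters, and is infinite if some $\xi_z$ does not exist. Equivalently,
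\begin{equation}\label{eq:var}
\Phi^*(\mu)=\sum_z\sup_pF_z(p),\qquad\text{where}\quad F_z(p)=2\operatorname{Re}D_z(p^*)-\mu(p^*p).
\end{equation}
Indeed, if $\xi_z$ exists, then $F_z(p)=\|\xi_z\|^2-\|\xi_z-p\|^2$ has supremum $\|\xi_z\|^2$. Conversely, if $F_z\leq C<\infty$, then rescaling $p$ gives $|D_z(p^*)|^2\leq C\mu(p^*p)$, so $\xi_z$ exists by the Riesz representation theorem.

Let $\mu_t$ be the law of the operators $z+\sqrt t\,c_z$. Here $c_z$ is standard semicircular if the letter $z$ is self-adjoint, and otherwise is standard circular with $c_{z^*}=c_z^*$. Each $c_z$ lies on the same side as $z$, and the original family and the distinct families $\{c_z,c_z^*\}$ are bi-free. For an alphabet of $N$ letters, the \emph{bi-free entropy} is
\begin{equation}\label{eq:entropy}
\chi^*(\mu)=\frac N2\ln(2\pi e)+\frac12\int_0^\infty\left(\frac N{1+t}-\Phi^*(\mu_t)\right)dt.
\end{equation}

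By the vanishing of mixed cumulants, passing from $\mu$ to $\mu_t$ adds $t$ to each cumulant $\kappa(zz^*)$ and changes no other cumulant. Differentiating \eqref{eq:mc} and using \eqref{eq:pair} therefore gives
\begin{equation}\label{eq:heat}
\frac d{dt}\mu_t(w)=\sum_{i<j}(\mu_t)_{i,j}(w).
\end{equation}
The right-hand side involves only moments of words shorter than $w$. By induction on length, a solution of \eqref{eq:heat} is determined by its value at $t=0$.

The integral in \eqref{eq:entropy} exists in $[-\infty,\infty)$. Indeed, \eqref{eq:var} shows that $\Phi^*(\mu_t)$ is lower semicontinuous in $t$ and, on taking $p\in\bC z^*$, that it is at least $\sum_z(\mu(zz^*)+t)^{-1}$.

\section{Minimizing Bi-Free Fisher Information}\label{sec:fisher}

From now on, $\mu$ is the law of a pair $(x,y)$ and $\omu$ is the law of the associated pair $(X,Y)$ with respect to $\tau_2$. Note that $\tau_2$ is a state: it is the tensor product of $\varphi$ with the vector state of $I_2$ for the left and right actions on $L_2(M_2(\bC),\tr_2)$. The functionals $D_z,F_z$ refer to $\mu$ for lower-case letters and to $\omu$ for upper-case letters.

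Give $x,y$ the sign $+$ and $x^*,y^*$ the sign $-$, and call a word \emph{alternating} if its signs alternate in the $\chi$-order. For a non-empty word $W$ in $X,Y$, there are two ways to obtain an alternating word by replacing each $X$ with $x$ or $x^*$ and each $Y$ with $y$ or $y^*$. We call these the \emph{lifts} of $W$ and denote them by $W^+$ and $W^-$, according to the sign of the first letter in the $\chi$-order. We set $1^\pm=1$ and extend $W\mapsto W^\pm$ linearly.

Expand the operator $W$ into elementary tensors $w\otimes b_1\otimes b_2$. Since the last factor has the opposite multiplication, $b_1b_2$ is the product of the matrix units in the $\chi$-order. For non-empty $W$, its normalized trace is $\frac12$ if $w$ is even and alternating, and is $0$ otherwise. Hence
\begin{equation}\label{eq:average}
\omu(W)=\begin{cases}\frac12\left(\mu(W^+)+\mu(W^-)\right)&\text{if $W$ is even},\\0&\text{if $W$ is odd}.\end{cases}
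\end{equation}

\begin{definition}
An even word $W$ in $X,Y$ is \emph{$\mu$-symmetric} if $\mu(W^+)=\mu(W^-)$. We call $\mu$
\begin{enumerate}[(i)]
\item \emph{balanced} if all even one-sided words are $\mu$-symmetric,
\item \emph{alternating adjoint flipping} \cite[Definition 9.3]{KS2021} if all even words are $\mu$-symmetric, and
\item \emph{bi-R-diagonal} \cite{S2016,K2019} if $\kappa(w)=0$ unless $w$ is even and alternating.
\end{enumerate}
\end{definition}

The lifts of $X^{2m}$ are $(xx^*)^m$ and $(x^*x)^m$, and likewise for $Y^{2m}$. So the standing hypothesis of Theorem \ref{thm:main} says precisely that $\mu$ is balanced. The goal of this section is the following, which is also the content of \cite[Theorem 9.6]{KS2021}.

\begin{theorem}\label{thm:fisher}
If $\mu$ is balanced, then $\Phi^*(\mu)\geq2\Phi^*(\omu)$. Equality holds if $\mu$ is bi-R-diagonal and alternating adjoint flipping.
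\end{theorem}

We first note that, for odd words $U,V$ in $X,Y$,
\begin{equation}\label{eq:glue}
\text{the two lifts of $U^*V$ are }(U^+)^*V^+\text{ and }(U^-)^*V^-.
\end{equation}
To see this, fix a sign $\epsilon$. In the $\chi$-order, both $U^\epsilon$ and $V^\epsilon$ begin and end with the sign $\epsilon$. If $U^\epsilon$ reads $a_1,\ldots,a_k,b_1,\ldots,b_m$ in this order, with the $a$'s left and the $b$'s right, then $(U^\epsilon)^*V^\epsilon$ reads $a_k^*,\ldots,a_1^*$, then $V^\epsilon$, then $b_m^*,\ldots,b_1^*$. This is alternating, which proves \eqref{eq:glue}.

Two lemmas are needed. The first shows that \eqref{eq:average} also holds for contractions.

\begin{lemma}\label{lem:contract}
Let $i<j$ be positions of a word $W$ in $X,Y$.
\begin{enumerate}[(i)]
\item If $W$ is odd, then $\omu_{i,j}(W)=0$.
\item If $W$ is even and $\mu$ is balanced, then $\omu_{i,j}(W)=\frac12\left(\mu_{i,j}(W^+)+\mu_{i,j}(W^-)\right)$.
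\item If $W$ is even and its proper even subwords are $\mu$-symmetric, then $\mu_{i,j}(W^+)=\mu_{i,j}(W^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $W$ has the same letter at $i$ and $j$, as otherwise all the contractions vanish. If $W$ is odd, then one of $W|_I$ and $W|_O$ is odd, which gives (i).

Let $W$ be even. In either lift, the letters at $i$ and $j$ are adjoint to each other exactly when $|I|$ is even. So if $|I|$ is odd, all three contractions vanish. If $|I|$ is even, then
\[
\mu_{i,j}(W^\pm)=\mu(W^\pm|_I)\,\mu(W^\pm|_O).
\]
The words $W^\pm|_I$ are the two lifts of $W|_I$. The words $W^\pm|_O$ are the two lifts of $W|_O$, because deleting the even $\chi$-interval $I\cup\{i,j\}$ preserves alternation. This gives (iii). If $\mu$ is balanced, the first factor is $\omu(W|_I)$ for both signs, as $W|_I$ is one-sided. The average of the second factor is $\omu(W|_O)$, which gives (ii).
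\end{proof}

The second lemma is needed only for the case of equality.

\begin{lemma}\label{lem:restrict}
Suppose $\mu$ is bi-R-diagonal. Let $z\in\{x,x^*,y,y^*\}$, let $\epsilon$ be the sign of $z^*$, and let $\E$ be the span of the words $U^\epsilon$ with $U$ odd. Then $\sup F_z=\sup_{\E}F_z$.
\end{lemma}

\begin{proof}
For a word $w$ of length $n$ and $S\subseteq\{1,\ldots,n\}$, put $g_S(w)=\sum_\rho\prod_{B\in\rho}\kappa(w|_B)$, where $\rho$ runs over the partitions of $\{1,\ldots,n\}\setminus S$ such that $\rho\cup\{S\cup\{n+1\}\}\in\BNC(wz^*)$. Since $g_{\{1,\ldots,n\}}(w)=1$, the recursion
\[
w=\sum_Sg_S(w)\,[w|_S]
\]
defines polynomials $[w]$, each equal to $w$ plus a combination of shorter words. For a non-empty word $v$, let $K(w,v)$ be the sum of $\kappa_\pi(wv)$ over those $\pi\in\BNC(wv)$ in which every block contains a position of $v$. We claim that
\begin{equation}\label{eq:appell}
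D_z([w])=\delta_{w,z}\qqand\mu([w]v)=K(w,v).
\end{equation}
By induction on $n$, it is enough to check that
\[
D_z(w)=\sum_Sg_S(w)\,\delta_{w|_S,z}\qqand\mu(wv)=\sum_Sg_S(w)\,K(w|_S,v).
\]
The first identity follows from \eqref{eq:pair}. For the second, sort the partitions $\pi\in\BNC(wv)$ by the set $S$ of positions of $w$ whose blocks meet $v$, and let $\rho$ consist of the blocks that miss $v$. Draw the $\chi$-order on a circle. Each block of $\rho$ has the interval $v$ in one of its gaps, and every block meeting $v$ must stay in that gap. Thus $\rho$ is one of the partitions in the definition of $g_S(w)$, and the other blocks form one of the partitions in the definition of $K(w|_S,v)$. Conversely, any two such partitions combine to an element of $\BNC(wv)$. So \eqref{eq:mc} gives the second identity, and \eqref{eq:appell} follows.

Next suppose that $K(u^*,v)\neq0$, where $u$ is a word and $v=V^\epsilon$ with $V$ odd. By bi-R-diagonality, some $\pi\in\BNC(u^*v)$ has all of its blocks even, alternating, and meeting $v$. Colour the $k^{\text{th}}$ position of $u^*v$ in the $\chi$-order by $(-1)^k$ times the sign of its letter. Two consecutive elements of a block have opposite signs, and they enclose a union of blocks, hence an even number of positions. So every block has a single colour. The alternating interval $v$ also has a single colour, and every block meets it. Hence all positions have the same colour; that is, $u^*v$ is alternating. It is also even, so $u\in\E$ by \eqref{eq:glue}.

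Consequently, for every word $u\notin\E$, the polynomial $q=[u^*]^*$ satisfies
\begin{equation}\label{eq:null}
D_z(q^*)=0\qqand\mu(q^*e)=0\quad\text{for all }e\in\E,
\end{equation}
where the first equality uses $z^*\in\E$. This $q$ is $u$ plus a combination of shorter words. By induction on degree, every polynomial can therefore be written as $e+q$ with $e\in\E$ and $q$ satisfying \eqref{eq:null}. Then $F_z(e+q)=F_z(e)-\mu(q^*q)\leq F_z(e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fisher}]
Let $P$ be a linear combination of odd words in $X,Y$, and $Q$ a linear combination of even words. By \eqref{eq:average} and Lemma \ref{lem:contract}(i), $\omu(Q^*P)=0$ and $D_X(Q^*)=0$. Hence $F_X(P+Q)\leq F_X(P)$, and $\sup F_X$ may be computed using such $P$ alone.

Combining \eqref{eq:glue} with \eqref{eq:average}, and its case $V=X$ with Lemma \ref{lem:contract}(ii), we obtain
\begin{align*}
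\omu(P^*P)&=\tfrac12\mu\left((P^+)^*P^+\right)+\tfrac12\mu\left((P^-)^*P^-\right),\\
D_X(P^*)&=\tfrac12D_{x^*}\left((P^+)^*\right)+\tfrac12D_x\left((P^-)^*\right).
\end{align*}
Therefore
\begin{equation}\label{eq:key}
2F_X(P)=F_{x^*}(P^+)+F_x(P^-),
\end{equation}
and so $2\sup F_X\leq\sup F_{x^*}+\sup F_x$. The same argument applies to $Y,y,y^*$, and \eqref{eq:var} gives the inequality.

If $\mu$ is alternating adjoint flipping, then the two terms on the right of \eqref{eq:key} are equal, by \eqref{eq:glue} and Lemma \ref{lem:contract}(iii). Thus $F_X(P)=F_{x^*}(P^+)=F_x(P^-)$. If $\mu$ is also bi-R-diagonal, taking the supremum over $P$ and applying Lemma \ref{lem:restrict} gives $\sup F_X=\sup F_{x^*}=\sup F_x$. The same holds on the right, so $\Phi^*(\mu)=2\Phi^*(\omu)$.
\end{proof}

\section{Maximizing Bi-Free Entropy}\label{sec:entropy}

It remains to show that Theorem \ref{thm:fisher} applies along the perturbation in \eqref{eq:entropy}.

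\begin{lemma}\label{lem:flow}
Let $t\geq0$.
\begin{enumerate}[(i)]
\item Each of the properties balanced, alternating adjoint flipping, and bi-R-diagonal passes from $\mu$ to $\mu_t$.
\item If $\mu$ is balanced, then $\overline{\mu_t}=(\omu)_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that an even word $W$ and all of its even subwords are $\mu$-symmetric. We show by induction on length that $W$ is $\mu_t$-symmetric for all $t$. Its proper even subwords are $\mu_t$-symmetric for all $t$ by the inductive hypothesis. So \eqref{eq:heat} and Lemma \ref{lem:contract}(iii) show that $\mu_t(W^+)-\mu_t(W^-)$ is constant in $t$, hence zero. This handles the first two properties in (i). The third holds because only the cumulants of the even alternating words $zz^*$ depend on $t$.

For (ii), every $\mu_t$ is balanced by (i). Differentiating \eqref{eq:average} for $\mu_t$, and applying \eqref{eq:heat} and Lemma \ref{lem:contract}(i) and (ii), gives
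\[
\frac d{dt}\overline{\mu_t}(W)=\sum_{i<j}(\overline{\mu_t})_{i,j}(W)
\]
for every word $W$ in $X,Y$. Thus $\overline{\mu_t}$ and $(\omu)_t$ both solve \eqref{eq:heat} with initial value $\omu$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The law $\mu$ of $(x,y)$ is balanced. By Lemma \ref{lem:flow} and Theorem \ref{thm:fisher}, for all $t>0$,
\[
\Phi^*(\mu_t)\geq2\Phi^*(\overline{\mu_t})=2\Phi^*((\omu)_t),
\]
with equality if $\mu$ is bi-R-diagonal and alternating adjoint flipping. Using \eqref{eq:entropy} with $N=4$ and with $N=2$, we conclude that
\[
\chi^*(\{x,x^*\}\sqcup\{y,y^*\})=\chi^*(\mu)\leq2\ln(2\pi e)+\int_0^\infty\left(\frac2{1+t}-\Phi^*((\omu)_t)\right)dt=2\chi^*(X\sqcup Y),
\]
with equality in the same case.
\end{proof}

\end{document}
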